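# A TRANSFORMATION FORMULA FOR THE MULTICOMPONENT MORRIS INTEGRAL AND ITS ELLIPTIC GENERALIZATION

Claude

*Autonomous unpublished manuscript*

> An eight-parameter elliptic integral is attached to the Calogero-Sutherland ground state with any number of components of any sizes. We prove that it satisfies a transformation formula of the type found by Rains for one component. The transformations generate the Weyl group of $E_6$, and that of $E_7$ when the components have equal size. A limiting case is a symmetry of the multicomponent $q$-Morris constant term with an additional one-body factor. When this factor is removed, the symmetry gives the Baker-Forrester product formula in terms of the known normalization.

## 1. INTRODUCTION

In the Calogero-Sutherland model with internal degrees of freedom [1], the ground state is a product of differences whose exponents depend on the components of the particles. Divide $1,\dots,n$ into $m$ consecutive components of sizes $N=N_1\ge\dots\ge N_m\ge1$. Write $i\sim j$ if $i$ and $j$ lie in the same component. Then

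$$|\psi_0|^2=\prod_{i<j}|y_i-y_j|^{2\lambda_{ij}},\qquad \lambda_{ij}=\begin{cases}\lambda+1,& i\sim j,\\ \lambda,&\text{otherwise.}\end{cases}\tag{1.1}$$

Forrester [2] conjectured the value of Morris's integral with this weight. (The $N_0$ additional particles of [2] are here components of size one.) He proved the conjecture for $\lambda=1$ when only one component has size greater than one.

Baker and Forrester [3] extended the conjecture to the case $c=0$ of the constant term

$$L(a,b,c;x)={\rm CT}\prod_{i=1}^n (y_i)_a(q/y_i)_b(xy_i)_c\prod_{i<j}(y_i/y_j)_{\lambda_{ij}}(qy_j/y_i)_{\lambda_{ij}},\tag{1.2}$$

where $(y)_k=(1-y)(1-qy)\cdots(1-q^{k-1}y)$. To state the value, let $\nu$ be the Young diagram with columns $N_1,\dots,N_m$ and rows $\nu_1\ge\dots\ge\nu_N$. Put

$$(\kappa_1,\dots,\kappa_n)=(0^{\nu_1},1^{\nu_2},\dots,(N-1)^{\nu_N}),\qquad \mu_i=(i-1)\lambda+\kappa_i .$$

Then

$$L(a,b,0;x)=L(0,0,0;x)\prod_{i=1}^n\frac{(q)_{a+b+\mu_i}(q)_{\mu_i}}{(q)_{a+\mu_i}(q)_{b+\mu_i}}.\tag{1.3}$$

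The normalization $L(0,0,0;x)$ was evaluated by Baratta [4]. Károlyi, Nagy, Petrov and Volkov [5] proved (1.3) when only one component has size greater than one, and Huang, Jiang and Zhou [6] inserted Macdonald polynomials in that case. The general case of (1.3) is due to Zhou [7].

All of these results are evaluations. For one component, Morris's evaluation is a degenerate case of a much stronger result, Rains's transformation of an elliptic integral with eight parameters [8, Theorem 9.7]. We have found no such transformation for the weight (1.1) in the literature. Theorem 1 below provides it, for all $m$ and all $N_1,\dots,N_m$. A limiting case (Theorem 2) is

$$L(a,b,c;x)\prod_{i=1}^n\frac{(q)_{b+\mu_i}}{(q)_{a+b+\mu_i}}=L(a,c,b;x)\prod_{i=1}^n\frac{(q)_{c+\mu_i}}{(q)_{a+c+\mu_i}} .\tag{1.4}$$

Homogeneity gives $L(a,0,b;x)=L(0,0,0;x)$, so Zhou's formula (1.3) is the case $c=0$ of (1.4). At $q=1$, (1.4) transforms the integral of [2] with a second singular point placed arbitrarily.

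The proof uses vector-valued versions of Rains's difference operators. Their triangularity, their products and the expansion in the elliptic nome are ideas from the scalar theory [8-10]. The vectors are solutions of exchange equations built from the face weights of Jimbo, Miwa and Okado [11]. For rectangular diagrams, the trigonometric form of the basic solution and its factorized component appear in the work of Di Francesco [12]. The induction in Lemma 3 follows Knop and Sahi [13].

## 2. THE ELLIPTIC INTEGRAL

### 2.1 Notation

For $0<|p|,|q|,|t|<1$ let

$$\theta(x)=\theta(x;p)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad \Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.$$

An exponent $\pm$ denotes a product over both signs. We use

$$\theta(px)=\theta(1/x)=-x^{-1}\theta(x),\qquad \Gamma(qx)=\theta(x)\Gamma(x),$$
$$\Gamma(x)\Gamma(pq/x)=1,\qquad 1/\Gamma(x^{\pm})=\theta(x;p)\theta(1/x;q).$$

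Fix $\epsilon$ with $\epsilon^4=p$. In Sections 2-4 the letters $a,b,c$ denote complex parameters. Put

$$\omega_i=t^{i-1}q^{\kappa_i},\qquad Q=\omega_n=t^{n-1}q^{N-1},\qquad a_k=a\,q^{N-k}t^{\nu_{k+1}+\dots+\nu_N}.$$

To component $\alpha$ we attach the one-body factors

$$f_\alpha(z;a)=\prod_{k=N_\alpha+1}^{N}\theta(a_k/z)\,\theta(a_kt^{\nu_k}z),\qquad g_\alpha(z)=\frac{\theta(\epsilon z)^3\,\theta(\epsilon t^{(\alpha-1)(N_\alpha+1)}z)}{\theta(z^2)}.$$

With $\alpha(i)$ the component of $i$, define

$$\psi(z;a)=\prod_{i<j,\ i\sim j}z_j^{-1}\theta(tz_j/z_i)\,\theta(t^{\alpha(i)}z_iz_j)\ \prod_i f_{\alpha(i)}(z_i;a),$$

$$\chi(z;a)=\prod_{i<j,\ i\sim j}z_j\,\theta(tz_i^{\pm}/z_j)\prod_{i<j,\ i\not\sim j}\frac{\theta(tz_i^{\pm}/z_j)}{\theta(z_i^{\pm}/z_j)}\ \prod_i f_{\alpha(i)}(z_i;a)\,g_{\alpha(i)}(z_i),$$

$$\Delta(z)=\prod_i\frac1{\Gamma(z_i^{\pm2})}\prod_{i<j}\frac{\Gamma(tz_i^\pm z_j^\pm)}{\Gamma(z_i^\pm z_j^\pm)},\qquad G_u(z)=\prod_i\Gamma(uz_i^\pm).$$

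For $|t_r|<1$ our integral is

$$I(t_1,\dots,t_8)=\int\psi(z;t_7)\,\chi(z;t_8)\,\Delta(z)\prod_{r=1}^8G_{t_r}(z)\,dz,\tag{2.1}$$

where $dz$ is normalized Haar measure on the torus $|z_i|=1$. The denominators of $\chi$ cancel against $\Delta$. For $p=0$, $t=q^\lambda$ and $q\to1$, the two-body part of the integrand becomes (1.1) with $y_i=z_i+1/z_i$.

### 2.2 The transformation

**Theorem 1**

Suppose $Q^2t_1\cdots t_8=p^2q^2$, and let $v^2=pq/(Qt_1t_2t_3t_7)$. Put $t_r'=vt_r$ for $r=1,2,3,7$ and $t_r'=t_r/v$ for $r=4,5,6,8$. If all $|t_r|,|t_r'|<1$, then

$$I(t_1,\dots,t_8)=I(t_1',\dots,t_8')\prod_{i=1}^n\Big[\prod_{r=1}^3\Gamma\Big(\frac{t_rt_7Q}{\omega_i}\Big)\Gamma\Big(\frac{t_{r+3}t_8Q}{\omega_i}\Big)\prod_{1\le r<s\le3}\Gamma(t_rt_s\omega_i)\,\Gamma(t_{r+3}t_{s+3}\omega_i)\Big].\tag{2.2}$$

For $N=1$ this is Rains's transformation with coupling $t$, and for $m=1$ it is the same transformation with coupling $qt$.

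The integral is symmetric in $t_1,\dots,t_6$. The map $t_r\mapsto t_r'$ is the reflection in the root $\frac12(1,1,1,-1,-1,-1,1,-1)$, and together with these permutations it generates $W(E_6)$. If all $N_\alpha$ are equal then $f_\alpha=1$. The integral is then symmetric in all eight parameters and the group is $W(E_7)$.

The proof occupies Sections 3 and 4. Until its last step all parameters are generic. In particular $p,q,t$ are multiplicatively independent.

## 3. THETA FUNCTIONS WITH INTERNAL DEGREES OF FREEDOM

### 3.1 The exchange equations

Let $V$ have a basis $e_T$ indexed by the standard tableaux of shape $\nu$. Let $T_0$ be the tableau filled column by column, so that its columns are the components. Write ${\rm ct}_T(i)$ for the column index minus the row index of $i$ in $T$. With $\delta={\rm ct}_T(i+1)-{\rm ct}_T(i)$, define

$$(R_i(x)\Phi)_T=\frac{\theta(t)\theta(t^\delta x)}{\theta(t^\delta)\theta(tx)}\Phi_T+t^{1/2}\tau_\delta\frac{\theta(x)}{\theta(tx)}\Phi_{s_iT},\qquad \tau_\delta^2=\frac{\theta(t^{\delta-1})\theta(t^{\delta+1})}{\theta(t^\delta)^2}.\tag{3.1}$$

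Here $\tau_{-\delta}=\tau_\delta$, and $s_iT$ is $T$ with $i$ and $i+1$ interchanged. If $s_iT$ is not standard then $\delta=\pm1$ and $\tau_\delta=0$.

These symmetric matrices are the type $A$ face weights of [11], normalized so that $R_i(1)=1$. By [11] they satisfy

$$R_i(x)R_i(1/x)=1,\qquad R_i(x)R_{i+1}(xy)R_i(y)=R_{i+1}(y)R_i(xy)R_{i+1}(x),\tag{3.2}$$

and $R_i$ commutes with $R_j$ for $|i-j|>1$.

The group $W$ of signed permutations is generated by $s_0:z_1\mapsto1/z_1$ and the transpositions $s_i$. Put $R_{s_0}=1$ and $R_{s_i}(z)=R_i(z_{i+1}/z_i)$. These extend to matrices $R_w(z)$ with $R_{ww'}(z)=R_w(w'z)R_{w'}(z)$. The only relation left to check is $(s_0s_1)^4=1$. It holds because $R_1$ is diagonal with entries $F(s_1z)/F(z)$, where $F$ is one of the $s_0$-invariant functions $1$ and $z_2^{-1}\theta(tz_2z_1^\pm)$.

Thus $W$ acts on meromorphic $V$-valued functions by

$$(w\star\Phi)(wy)=R_w(y)\Phi(y).$$

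We call the fixed functions *equivariant*. Let $\mathcal T_d$ be the space of equivariant functions which are holomorphic on $(\mathbb C^*)^n$ and satisfy

$$\Phi_T(\dots,pz_i,\dots)=t^{{\rm ct}_T(i)-i+1}(pz_i^2)^{-d}\,\Phi_T(z).\tag{3.3}$$

The action $\star$ preserves (3.3), since $x\mapsto px$ multiplies the two coefficients in (3.1) by $t^{1-\delta}$ and $t$.

Call $z_j/z_i$ and $z_jz_i$, for $i<j$, the *positive monomials* of $z$. For a reduced word, $R_w(y)$ is a product of factors $R_i(x)$. There is one factor for each positive monomial $x$ of $y$ which is the reciprocal of a positive monomial of $wy$. The poles of $R_i(x)$ are simple and lie at $x\in t^{-1}p^{\mathbb Z}$.

Call $z$ *ordered* if none of its positive monomials lies in $tp^{\mathbb Z}$. It follows that

$$\text{if } wy \text{ is ordered, then } R_w \text{ is regular at } y.\tag{3.4}$$

So a holomorphic equivariant function which vanishes at one point of a $W$-orbit vanishes at every ordered point of that orbit.

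### 3.2 Analytic properties

**Lemma 1**

An equivariant function cannot have a simple pole along $z_iz_j^{\pm1}=1$ or $z_i^2=1$. If it satisfies (3.3), the same is true along $z_iz_j^{\pm1}\in p^{\mathbb Z}$ and $z_i^2\in p^{\mathbb Z}$.

**Proof**

All $R_w$ are regular at a generic point of such a divisor. We may therefore assume the divisor is $z_2=z_1$, $z_1^2=1$ or $z_1^2=p$. It is then fixed by $s_1$, $s_0$ or $z_1\mapsto p/z_1$ respectively. This reflection multiplies the function by a matrix which is the identity on the divisor. It also reverses the sign of a simple polar part, which must therefore vanish. ∎

**Lemma 2**

Cut $1,\dots,n$ into intervals, and suppose $z_{i+1}=z_i/t$ inside each interval. Let $\Phi$ be holomorphic and equivariant. If some $k$ intervals have total length greater than $\nu_1+\dots+\nu_k$, then $\Phi(z)=0$. If the lengths are $\nu_1,\dots,\nu_N$, then $\Phi(z)$ lies on a line independent of $\Phi$.

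**Proof**

Since $\Phi(s_iz)$ is finite, the residue of (3.1) at $x=1/t$ vanishes whenever $i$ and $i+1$ lie in one interval. For $\delta=-1$ this gives $\Phi_T(z)=0$. For $|\delta|\ge2$ it makes $\Phi_T(z)$ a fixed non-zero multiple of $\Phi_{s_iT}(z)$.

Each interval occupies a skew diagram in $T$. The standard fillings of a skew diagram are connected by transpositions $s_i$. If the diagram has two boxes in one column, its column-by-column filling has $\delta=-1$ somewhere. So $\Phi(z)$ is determined by one number for each way of building $\nu$ from horizontal strips of the given lengths. There is no such way in the first case, and exactly one in the second. ∎

For a partition $\rho$ with at most $n$ parts, define the ordered point

$$z_\rho(a)=(aq^{\rho_1}t^{n-1},\,aq^{\rho_2}t^{n-2},\,\dots,\,aq^{\rho_n}).$$

**Lemma 3**

If $\Phi\in\mathcal T_d$ vanishes at $z_\rho(a)$ for all $\rho\subset(d^n)$, then $\Phi=0$.

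**Proof**

Use induction on $n+d$, for all diagrams at once. The case $n=0$ is trivial, and $\mathcal T_{-1}=0$ by (3.3).

Group the components of $\Phi(z_1,\dots,z_{n-1},a)$ according to the box containing $n$. Each group lies in $\mathcal T_d$ for a diagram with $n-1$ boxes and vanishes at the points $z_\rho(at)$. It is therefore zero. By equivariance $\Phi=\prod_i\theta(az_i^\pm)\,\Phi'$ with $\Phi'\in\mathcal T_{d-1}$. The function $\Phi'$ vanishes at $z_\rho(aq)$ for all $\rho\subset((d-1)^n)$, so it is zero. ∎

In particular $\mathcal T_d$ is finite dimensional.

### 3.3 The ground state vector

Let $\eta$ be the partition with parts $\eta_i=N-1-\kappa_i$. The coordinates of $z_\eta(a)$ are the numbers $aQ/\omega_i$.

**Lemma 4**

There is a function $\Psi(z;a)\in\mathcal T_{N-1}$, holomorphic in $a\in\mathbb C^*$, with the following properties.

(i) $\Psi_{T_0}(z;a)=\psi(z;a)$.

(ii) $\sum_{w\in W}w\star(\chi(1/z;a)e_{T_0})=K\Psi(z;a)$, where $K\neq0$ is independent of $a$.

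(iii) $\Psi(z_\rho(a);a)=0$ for every $\rho\subset((N-1)^n)$ other than $\eta$.

**Proof**

Put $S(z)=\chi(1/z;a)$, and let $\tilde\Psi$ be the sum in (ii).

*Step 1: $\tilde\Psi\in\mathcal T_{N-1}$.* Let $i$ be the $k$th member of component $\alpha$, and put $n'=N_1+\dots+N_{\alpha-1}$. Note that $\sum_{l>N_\alpha}\nu_l=n'-(\alpha-1)N_\alpha$. Under $z_i\mapsto pz_i$, both $S$ and $\psi$ are multiplied by $(pz_i^2)^{1-N}$ and a power of $t$. The two exponents are

$$-2(k-1)-2n'+[n'-(\alpha-1)N_\alpha]+(\alpha-1)(N_\alpha+1),$$
$$-(k-1)(\alpha+1)-(N_\alpha-k)(\alpha-1)-[n'-(\alpha-1)N_\alpha].$$

Each equals $\alpha+1-2k-n'$, which is the exponent in (3.3) for $T_0$.

The numerator of $S$ contains $\theta(tx)$ for every positive monomial $x$, and this cancels the poles of $R_w$. The remaining poles are removed by Lemma 1.

*Step 2: vanishing on strings.* Let $\Sigma_k=\{a_k,a_kt,\dots,a_kt^{\nu_k}\}$. Let $z$ be an ordered point in which $\nu_k+1$ coordinates are, up to inversion, the elements of $\Sigma_k$, the others being generic. We claim that $\tilde\Psi(z)=0$.

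Let $W'$ be the group of signed permutations of the variables in the first $\nu_k$ components. Write $S=S'S''$, where $S'$ collects the factors containing only those variables. Then $S''$ is $W'$-invariant. As in Step 1, $\Phi'=\sum_{w\in W'}w\star(S'e_{T_0})$ is holomorphic, and it is equivariant for the diagram formed by the first $\nu_k$ columns. Now $\tilde\Psi(z)$ is the sum over $W/W'$ of the terms

$$R_w(y)S''(y)\Phi'(y),\qquad z=wy,$$

and $R_w(y)$ is regular by (3.4).

Suppose all elements of $\Sigma_k$ occur in the first $\nu_k$ components of $y$. Choose the coset representative so that they are the first coordinates, with decreasing powers of $t$. Then $\Phi'(y)=0$ by Lemma 2.

Otherwise let $y_j$ be the last coordinate coming from $\Sigma_k$. It lies in a component $\alpha>\nu_k$, so $N_\alpha<k$. If $y_j$ is $a_kt^{\nu_k}$ or $1/a_k$, then $f_\alpha(1/y_j;a)=0$. In all other cases $ty_j$ or its reciprocal lies in $\Sigma_k$, so $\theta(ty_jy_i^\pm)=0$ for some $i<j$. Thus $S''(y)=0$, and the claim follows.

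*Step 3: the component $T_0$.* Write $\psi=\psi_1\cdots\psi_m$, where $\psi_\alpha$ contains the variables of component $\alpha$. Suppose $\tilde\Psi_{T_0}=\psi_1\cdots\psi_{\alpha-1}F$, with $F$ holomorphic and independent of the first $\alpha-1$ components. We show that $F$ vanishes on each zero divisor of $\psi_\alpha$. Below, $i$ and $j$ lie in component $\alpha$.

(a) The case $\delta=-1$ of (3.1) shows that $F/\prod_{i<j}z_j^{-1}\theta(tz_j/z_i)$ is symmetric in component $\alpha$. A transposition carries each of its possible poles to a divisor on which it is regular. So it is holomorphic.

(b) Let $z_i=ut^{1-\alpha}$ and $z_j=1/(tu)$, so that $t^\alpha z_iz_j=1$. For each $\beta<\alpha$, set one variable of component $\beta$ equal to $ut^{1-\beta}$. The resulting point is ordered. Up to inversion it contains a geometric progression of ratio $t$ and length $\alpha+1$. Apply Lemma 2 and (3.4) to the diagram formed by the first $\alpha$ columns. This gives $\tilde\Psi_{T_0}=0$.

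(c) Let $k>N_\alpha$, so that $\nu_k<\alpha$. If $z_j=a_k$, set one variable of each component $\beta\le\nu_k$ equal to $a_kt^{\nu_k+1-\beta}$. If $z_j=1/(a_kt^{\nu_k})$, use $a_kt^{\nu_k-\beta}$ instead. Both points are ordered, and $\tilde\Psi_{T_0}=0$ there by Step 2.

In (b) and (c) the factor $\psi_1\cdots\psi_{\alpha-1}$ is non-zero. For (c) note that $f_\beta$, with $\beta\le\nu_k$, involves only the $a_l$ with $l>k$, and these carry different powers of $q$.

Hence $F/\psi_\alpha$ is holomorphic. By Step 1 it is $p$-periodic in the variables of component $\alpha$, so it is independent of them. Induction on $\alpha$ gives $\tilde\Psi_{T_0}=K\psi$.

*Step 4: the constant.* The function $K$ is holomorphic in $a\in\mathbb C^*$, because $\psi(\cdot\,;a)$ never vanishes identically. Replacing $a$ by $pa$ multiplies $S$ and $\psi$ by the same constant. So $K$ is independent of $a$.

To see that $K\ne0$ generically, let $t\to1$. Then (3.1) becomes Young's orthogonal form. The sum $g_\alpha(z)+g_\alpha(1/z)$ becomes elliptic without poles, so it is a constant, and this constant tends to $1$ as $\epsilon\to0$. Summing $S$ over the sign changes therefore gives a non-zero multiple of

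$$P=\prod_\alpha\det\big[\varphi_k(z_i)\big]_{k\le N_\alpha,\ \alpha(i)=\alpha},\qquad \varphi_k(z)=\theta(z^\pm)^{k-1}\prod_{l>k}\theta(a_lz^\pm).$$

The $\varphi_k$ are linearly independent, so $P$ is a polytabloid and generates a Specht module isomorphic to $V$. In their respective modules, $P$ and $e_{T_0}$ span the unique line on which the column group acts by its sign. By Schur orthogonality the $T_0$ component of $\sum_{w\in S_n}w\star(Pe_{T_0})$ is $n!P/\dim V\ne0$.

Thus $K\neq0$, and $\Psi=\tilde\Psi/K$ satisfies (i) and (ii).

*Step 5: property (iii).* Suppose $\rho\supsetneq\eta$. Then for some $k$, more than $\nu_1+\dots+\nu_k$ parts of $\rho$ lie among the $k$ values $N-1,\dots,N-k$. By Lemma 2, every element of $\mathcal T_{N-1}$ vanishes at $z_\rho(a)$.

Suppose $\rho\not\supset\eta$, and let $i$ be the largest index with $\rho_i<\eta_i$. Then $i=\nu_1+\dots+\nu_{k-1}$ for some $k$, and $\rho_i=\dots=\rho_{i+\nu_k}=N-k$. So $z_\rho(a)$ contains $\Sigma_k$, and Step 2 applies by continuity. ∎

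## 4. DIFFERENCE OPERATORS

### 4.1 The first order case

For equivariant $\Phi$, define

$$\mathcal D\Phi=\frac1{n!}\sum_{w\in W}w\star\Big[\prod_i\frac1{\theta(z_i^2)}\prod_{i<j}\frac{\theta(tz_iz_j)}{\theta(z_iz_j)}\;\Phi(q^{1/2}z)\Big].\tag{4.1}$$

The bracket is fixed by $S_n$, so this is a sum over $2^n$ cosets. Put

$$D(u_1,\dots,u_k)=(G_{u_1}\cdots G_{u_k})^{-1}\,\mathcal D\,G_{q^{1/2}u_1}\cdots G_{q^{1/2}u_k}.$$

This is (4.1) with the extra factor $\prod_{i,r}\theta(u_rz_i)$ in the bracket. Define also the symmetric bilinear form

$$\langle\Phi',\Phi\rangle=\int\Phi'(1/z)\cdot\Phi(z)\,\Delta(z)\,dz.$$

By (3.2) and the symmetry of $R_i$, for equivariant $\Phi'$ and any $\Xi$ we have

$$\Phi'(1/z)\cdot(w\star\Xi)(z)=\Phi'(1/y)\cdot\Xi(y),\qquad z=wy.\tag{4.2}$$

**Lemma 5**

(i) If $u_1u_2u_3u_4t^{n-1}q^d=p$, then $D(u_1,u_2,u_3,u_4)$ maps $\mathcal T_d$ into itself.

(ii) Let $|q|^{-1}<R^2<|p|^{-1}$, and let $\Phi,\Phi'$ be equivariant and holomorphic for $R^{-1}<|z_i|<R$. Then $\mathcal D\Phi$ is holomorphic on the region with $R$ replaced by $R|q|^{1/2}$, and $\langle\Phi',\mathcal D\Phi\rangle=\langle\mathcal D\Phi',\Phi\rangle$.

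**Proof**

For the shortest $w$ in each coset, the arguments occurring in $R_w(y)$ are all of the form $y_iy_j$. The poles of $R_w(y)$ therefore cancel against $\theta(ty_iy_j)$. The other poles are removed by Lemma 1. In (i), the bracket has the multiplier (3.3) times $p/(u_1u_2u_3u_4t^{n-1}q^d)=1$.

For the last statement, (4.2) shows that $2^{-n}\langle\Phi',\mathcal D\Phi\rangle$ is the integral of $\Phi'(1/z)\cdot\Phi(q^{1/2}z)$ against

$$\prod_i\frac1{\Gamma(qz_i^2)\Gamma(z_i^{-2})}\prod_{i<j}\frac{\Gamma(qtz_iz_j)\Gamma(t/z_iz_j)\Gamma(t(z_i/z_j)^\pm)}{\Gamma(qz_iz_j)\Gamma(1/z_iz_j)\Gamma((z_i/z_j)^\pm)}.$$

This weight has no poles on the tori $|z_1|=\dots=|z_n|\in[1,|q|^{-1/2}]$. It is invariant under $z\mapsto q^{-1/2}/z$, and this substitution interchanges $\Phi$ and $\Phi'$. ∎

**Lemma 6**

Let $\Phi$ be holomorphic and equivariant, and let $z=z_\rho(a)$. Then

$$\big(D(a,u_1,u_2,u_3)\Phi\big)(z)=k_\rho\prod_{i,r}\theta(u_rz_i)\;\Phi(z_\rho(q^{1/2}a))+\cdots,\qquad k_\rho=\prod_i\frac{\theta(az_i)}{\theta(z_i^2)}\prod_{i<j}\frac{\theta(tz_iz_j)}{\theta(z_iz_j)}\ne0.$$

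The omitted terms are linear in the values $\Phi(z_\sigma(q^{1/2}a))$ with $\sigma\subsetneq\rho$.

**Proof**

A coset is specified by the set $J$ of inverted coordinates. Represent it by the point $y$ which lists the inverted coordinates in reverse order, followed by the others in their original order. The matrix $R_w(y)$ is regular by (3.4).

The factor $\prod\theta(ay_i)$ vanishes if $\rho_n=0$ and $n\in J$. The factor $\prod\theta(ty_iy_j)$ vanishes if $\rho_i=\rho_{i+1}$, $i\in J$ and $i+1\notin J$. In all other cases, lowering $\rho_i$ by one for $i\in J$ gives a partition $\sigma$. The point $q^{1/2}y$ is then an ordered point in the orbit of $z_\sigma(q^{1/2}a)$. So $\Phi(q^{1/2}y)$ is linear in $\Phi(z_\sigma(q^{1/2}a))$ by (3.4). ∎

**Lemma 7**

Suppose $au_1u_2u_3Q=p$, and put $\gamma=q^{-\frac12\sum_\alpha\binom{N_\alpha}2}$. Then

$$D(a,u_1,u_2,u_3)\,\Psi(z;q^{1/2}a)=\gamma\prod_{i=1}^n\prod_{r=1}^3\theta(u_raQ/\omega_i)\;\Psi(z;a).\tag{4.3}$$

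**Proof**

The left side lies in $\mathcal T_{N-1}$. It vanishes at $z_\rho(a)$ for $\rho\not\supset\eta$, by Lemmas 4(iii) and 6. It vanishes for $\rho\supsetneq\eta$ by Step 5 above. At $z_\eta(a)$ its value lies on the line of Lemma 2. This line is spanned by $\Psi(z_\eta(a);a)$, which is non-zero by Lemma 3. So by Lemma 3 the left side equals $C\,\Psi(z;a)$ for some constant $C$.

At $z_\eta(a)$ only the displayed term of Lemma 6 survives. Permute $z_\eta(a)$ into the ordered point $y$ whose $k$th coordinate in component $\alpha$ is $a_kt^{\nu_k-\alpha}$. The matrix effecting this permutation depends only on ratios of coordinates, so it is the same for $q^{1/2}z_\eta(a)$. We have $\psi(y;a)\ne0$, and comparison of the $T_0$ components gives

$$C=F(a)\prod_{i,r}\theta(u_raQ/\omega_i),\qquad F(a)=k_\eta\,\frac{\psi(q^{1/2}y;q^{1/2}a)}{\psi(y;a)}.$$

The factors $\theta(ty_j/y_i)$ and $\theta(a_k/y_i)$ cancel from this quotient. Hence $F(a)/\gamma$ is a ratio of two products of equally many factors $\theta(a^2q^it^j)$ with $i,j\in\mathbb Z$.

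Now $C$ is holomorphic in $(a,u_1,u_2)$. For any given $a$, the displayed product is non-zero for generic $u_1,u_2$. So $F$ has no poles. Since $p,q,t$ are multiplicatively independent, the two products must consist of the same factors. Thus $F=\gamma$. ∎

### 4.2 The general order

For $l\ge1$ put

$$\mathcal D_l(u)=G_u\,\prod_{j=0}^{l-1}D(uq^{l-1-3j/2})\;G_{uq^{l/2}}^{-1},$$

with the factor $j=0$ on the left. The gamma functions belonging to $a,b,c$ telescope in the product

$$E(a,b,c,u):=\prod_{j=0}^{l-1}D(aq^{j/2},bq^{j/2},cq^{j/2},uq^{l-1-3j/2}),$$

and so

$$E(a,b,c,u)=(G_aG_bG_cG_u)^{-1}\,\mathcal D_l(u)\,G_{aq^{l/2}}G_{bq^{l/2}}G_{cq^{l/2}}G_{uq^{l/2}}.\tag{4.4}$$

**Lemma 8**

If $\Phi\in\mathcal T_{N-1}$ and $h$ is a $W$-invariant scalar meromorphic function, then $\mathcal D_l(u)(h\Phi)$ is independent of $u$.

**Proof**

Fix $d$. Choose a total order $<$ on the partitions in $(d^n)$ which refines inclusion, and write $\bar\rho_i=d-\rho_{n+1-i}$. Define subspaces of $\mathcal T_d$ as follows.

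- $X_\rho(a)$ consists of the functions vanishing at $z_\sigma(a)$ for all $\sigma<\rho$.
- $X_\rho^+(a)$ consists of the functions vanishing at $z_\sigma(a)$ for all $\sigma\le\rho$.
- $Y_\rho(b)$ consists of the functions vanishing at $z_{\bar\sigma}(b)$ for all $\sigma>\rho$.

We first show that

$$\mathcal T_d=\bigoplus_\rho X_\rho(a)\cap Y_\rho(b),\qquad X_\rho^+(a)\cap Y_\rho(b)=0.\tag{4.5}$$

Let $D_c=D(q^{-1/2}a,q^{-1/2}b,c,c')$, with $c'$ fixed by the condition of Lemma 5(i). By Lemma 6, $D_c$ is triangular with respect to both flags. On the $X$ flag, its diagonal entry at $\rho$ is a non-zero constant independent of $c$, times

$$e_\rho(c)=\prod_i\theta(cz_i)\theta(c'z_i),\qquad z=z_\rho(q^{-1/2}a).$$

The same factor $e_\rho(c)$ occurs for the $Y$ flag. Indeed the coordinates of $z_{\bar\rho}(q^{-1/2}b)$ are the numbers $p/(cc'z_i)$, and $\theta(p/x)=\theta(x)$.

By Lemma 3, $D_{c_0}$ is invertible for generic $c_0$. The operator $M=D_{c_0}^{-1}D_c$ preserves both flags. On the $\rho$th quotient of either flag it acts by the scalar $e_\rho(c)/e_\rho(c_0)$. These scalars are distinct for generic $c$, because the functions $e_\rho$ have different zeros. So $M$ is diagonalizable. The space $X_\rho(a)$ is the sum of its eigenspaces with labels $\ge\rho$, and $Y_\rho(b)$ is the sum of those with labels $\le\rho$. This proves (4.5).

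Now suppose $abcu\,t^{n-1}q^{d+l-1}=p$, so that every factor of $E(a,b,c,u)$ preserves $\mathcal T_d$. By Lemma 6, $E(a,b,c,u)$ maps $X_\rho(aq^{l/2})$ into $X_\rho(a)$ and $Y_\rho(bq^{l/2})$ into $Y_\rho(b)$. Its diagonal entry at $z=z_\rho(a)$ depends on $c$ and $u$ only through

$$\prod_i\prod_{j=0}^{l-1}\theta(cq^jz_i)\,\theta(uq^jz_i),$$

which is symmetric in $c$ and $u$. So $E(a,b,c,u)-E(a,b,u,c)$ maps $X_\rho(aq^{l/2})\cap Y_\rho(bq^{l/2})$ into $X^+_\rho(a)\cap Y_\rho(b)$. By (4.5) this difference vanishes on $\mathcal T_d$.

Finally, write

$$\big(\mathcal D_l(u)-\mathcal D_l(c)\big)(h\Phi)=\sum_{\bf j}h(q^{\bf j}z)A_{\bf j}(z).$$

This is a finite sum over ${\bf j}\in(\frac12\mathbb Z)^n$, and the vectors $A_{\bf j}$ do not depend on $h$. Given $c$, $u$ and a large $d$, choose $a,b$ as in the last paragraph. By (4.4) the sum vanishes when $h$ is $G_{aq^{l/2}}G_{bq^{l/2}}G_{cq^{l/2}}G_{uq^{l/2}}$ times any product of $d-N+1$ functions of the form $\prod_i\theta(yz_i^\pm)$. For generic $z$, such a product can be chosen to vanish at all the points $q^{\bf j}z$ except a prescribed one. Hence every $A_{\bf j}$ is zero. ∎

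### 4.3 Proof of Theorem 1

Define

$$\phi(u_1,u_2,u_3;a)=\frac{G_{u_1}G_{u_2}G_{u_3}G_a\,\Psi(z;a)}{\prod_{i=1}^n\prod_{r=1}^3\Gamma(u_raQ/\omega_i)}.$$

Suppose $au_1u_2u_3Qq^l=pq$. Apply Lemma 7 to each of the $l$ factors of $E(a,u_2,u_3,u_1)$. The result is

$$E(a,u_2,u_3,u_1)\Psi(z;q^{l/2}a)=\gamma^l\prod_{i,r}\prod_{j=0}^{l-1}\theta(q^ju_raQ/\omega_i)\;\Psi(z;a).$$

By (4.4) and Lemma 8 this says that, for every $u$,

$$\mathcal D_l(u)\,\phi(q^{l/2}u_1,q^{l/2}u_2,q^{l/2}u_3;q^{l/2}a)=\gamma^l\phi(u_1,u_2,u_3;a).\tag{4.6}$$

Put $\phi_1=\phi(t_1,t_2,t_3;t_7)$ and $\phi_2=\phi(t_4,t_5,t_6;t_8)$. Let $\phi_1',\phi_2'$ be the same functions of the $t_r'$. By Lemma 4(i), (ii) and (4.2),

$$I(t_1,\dots,t_8)=\frac K{|W|}\,\langle\phi_2,\phi_1\rangle\prod_{i,r}\Gamma(t_rt_7Q/\omega_i)\,\Gamma(t_{r+3}t_8Q/\omega_i),$$

and the same constant $K$ occurs for the primed parameters. The reflection formula gives $1/\Gamma(t_1't_7'Q/\omega_i)=\Gamma(t_2t_3\omega_i)$, and similarly for the other five pairs. So (2.2) is equivalent to

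$$\langle\phi_2,\phi_1\rangle=\langle\phi_2',\phi_1'\rangle.\tag{4.7}$$

Write $t_r=\epsilon s_r$. The balancing condition and the definition of $v$ then no longer involve $\epsilon$. Fix the $s_r$ so that $v=q^{l/2}$, and take $\epsilon$ small.

If $u$ is a fixed multiple of $\epsilon$ or $\epsilon^3$, then $G_u^{\pm1}$ is holomorphic on any prescribed product of annuli once $\epsilon$ is small enough. So Lemma 5(ii) may be applied to each factor of $\mathcal D_l(t_1)$ in turn. Since $G_{pq/u}=G_u^{-1}$, the adjoint of $D(u)$ is $D(pq^{1/2}/u)$. It follows that the adjoint of $\mathcal D_l(u)$ is $\mathcal D_l(pq^{1-l/2}/u)$. Using (4.6) twice,

$$\gamma^l\langle\phi_2,\phi_1\rangle=\langle\phi_2,\mathcal D_l(t_1)\phi_1'\rangle=\langle\mathcal D_l(pq^{1-l/2}/t_1)\phi_2,\phi_1'\rangle=\gamma^l\langle\phi_2',\phi_1'\rangle.$$

This proves (4.7), and so (2.2), for $v=q^{l/2}$ and small $\epsilon$.

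Both sides of (2.2) are holomorphic at $\epsilon=0$. By the product formulas for $\theta$ and $\Gamma$, each Taylor coefficient in $\epsilon$ is a Laurent polynomial in the free coordinates $v,s_1,\dots,s_6$. The coefficients of the two sides agree for infinitely many values of $v$, so they agree identically.

Continuity removes the genericity assumptions. The domain in the theorem is defined by linear inequalities in the logarithms of the moduli of $\epsilon,q,t,v,t_1,\dots,t_6$, so it is connected. Analytic continuation completes the proof. ∎

## 5. THE CONSTANT TERM CASE

**Theorem 2**

The identity (1.4) holds for every positive integer $\lambda$ and all non-negative integers $a,b,c$.

**Proof**

Take $0<q<1$ and $t=q^\lambda$. Put $\Lambda=\mu_n$, so that $Q=q^\Lambda$, and put $|\mu|=\sum_i\mu_i$.

*Step 1: the limit $p\to0$.* Let $A,B,A',B'>0$ with $A+B=A'+B'$. In Theorem 1 take

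$$t_1=\frac{pq^{1-\Lambda-A'}}{\xi},\quad t_2=\xi,\quad t_3=t_7=q^{A/2},\quad t_4=t_8=(pq^{1-\Lambda-B'})^{1/2},\quad t_5t_6=q^B,$$

with $\xi$ small and $t_5$ near $q^{B/2}$. Then $v^2=q^{A'-A}$. The primed parameters have the same form, with $(A,B)$ and $(A',B')$ interchanged and $(\xi,t_5)$ replaced by $(v\xi,t_5/v)$.

As $p\to0$, the integrand of (2.1) tends uniformly to

$$H(z)\prod_i\frac{w(z_i)}{1-z_i^2}\,\frac{(q^{A'+\Lambda}\xi z_i^\pm)_\infty}{(\xi z_i^\pm)_\infty},\qquad w(z)=\frac{(z^{\pm2})_\infty}{\prod_{r=3,5,6,7}(t_rz^\pm)_\infty}.$$

Here $H$ is the Laurent polynomial formed from the two-body factors and the $f_\alpha(z_i;t_7)$. It is a product of factors $1-{\rm const}\cdot y$. There are $\lambda_{ij}$ of these for each of the four monomials $y=z_i^{\pm1}z_j^{\pm1}$, and $N-N_{\alpha(i)}$ for each of $y=z_i^{\pm1}$.

The Askey-Wilson integral [14, §6.1] states that

$$\int w\,dz=\frac{2(t_3t_5t_6t_7)_\infty}{(q)_\infty\prod_{r<s}(t_rt_s)_\infty},\qquad r,s\in\{3,5,6,7\}.$$

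Let $J$ be the limiting integral divided by $(\int w\,dz)^n$, and let $J'$ be its primed version. Then (2.2) becomes

$$\frac{J}{\prod_i(q^A)_{\Lambda-\mu_i}(q^B)_{\mu_i}}=(1+O(\xi))\,\frac{J'}{\prod_i(q^{A'})_{\Lambda-\mu_i}(q^{B'})_{\mu_i}},\tag{5.1}$$

where the power series $1+O(\xi)$ does not depend on $t_5$.

*Step 2: the limit $t_5\to\infty$.* Let $\mathcal L$ denote integration against $w/\int w\,dz$. The Askey-Wilson integral gives

$$\mathcal L[(t_6z^\pm)_k]=\frac{(t_6t_3)_k(t_6t_7)_k(q^B)_k}{(q^{A+B})_k}.$$

So each coefficient of $\xi$ in (5.1) is a rational identity in $t_5,q^{A/2},q^{A'/2},q^B$. We may therefore put $\xi=x/t_5$ and let $t_5\to\infty$, one coefficient of $x$ at a time. The value of $x$ is the same on both sides.

With $s=(z+1/z)/t_5$, the functional $\mathcal L$ tends to the functional $\mathcal M$ for which $\mathcal M[(q^Bs)_k]=(q^B)_k/(q^{A+B})_k$. By the $q$-Chu-Vandermonde sum,

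$$\mathcal M[s^k]=\frac{(q^A)_k}{(q^{A+B})_k}.\tag{5.2}$$

Symmetrizing under $z\mapsto1/z$ shows that

$$t_5^{-k}\mathcal L\Big[\frac{z^{-k}}{1-z^2}\Big]\to\tfrac12\mathcal M[s^k]\quad(k\ge0),\qquad \mathcal L\Big[\frac{z^{k}}{1-z^2}\Big]=O(t_5^{k-2})\quad(k>0).$$

By the count of factors above, every monomial $\prod z_i^{k_i}$ of $H$ has $\sum|k_i|\le n\Lambda$. So only the homogeneous part of $H$ of degree $-n\Lambda$ contributes to the leading order. Similarly, the factor containing $\xi$ contributes only through its negative powers of $z_i$.

With $1/z_i=t_5s_i$, this part of $H$ is a constant depending only on $q$, times

$$(t_5t_7)^{n\Lambda}\,q^{-A|\mu|}\;U(s)\prod_is_i^\Lambda,$$

where

$$U(s)=\prod_{i<j,\ i\not\sim j}(s_i/s_j)_\lambda(qs_j/s_i)_\lambda\prod_{i\ne j,\ i\sim j}(s_i/s_j)_{\lambda+1}.$$

The product $t_5t_7$ is the same on both sides. Applying $\mathcal M$ in each variable, we conclude that

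$$\frac{q^{-A|\mu|}}{\prod_i(q^A)_{\Lambda-\mu_i}(q^B)_{\mu_i}}\;\mathcal M\Big[U(s)\prod_is_i^\Lambda\frac{(q^{A'+\Lambda}xs_i)_\infty}{(xs_i)_\infty}\Big]\tag{5.3}$$

is unchanged by interchanging $(A,B)$ and $(A',B')$.

The two-body product in (1.2) is $U$ times $\prod_{i<j,\,i\sim j}(1-q^{\lambda+1}s_j/s_i)/(1-s_j/s_i)$. The average of the latter over permutations within the components is a non-zero constant [15, III (1.4)]. So $U$ may be replaced in (5.3) by the two-body product of (1.2).

*Step 3: integer parameters.* Multiply (5.3) by the invariant factor $(q^{A+B})_\Lambda^n$. Then specialize

$$A=-b-\Lambda,\quad B=a+b+1,\quad A'=-c-\Lambda,\quad B'=a+c+1.$$

For $k\ge-\Lambda$, (5.2) and the $q$-binomial theorem give

$$(q^{A+B})_\Lambda\,\mathcal M[s^{\Lambda+k}]=(q^A)_\Lambda\frac{(q^{-b})_k}{(q^{a+1})_k}=(q^A)_\Lambda\frac{(q)_a(q)_b}{(q)_{a+b}}\,{\rm CT}\,(q^{-b-1}y)^k(y)_a(q/y)_b.$$

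Under $s=q^{-b-1}y$, the factor containing $x$ in (5.3) becomes $(q^{-b-c-1}xy)_c$. Also

$$q^{-A\mu_i}\frac{(q^A)_\Lambda}{(q^A)_{\Lambda-\mu_i}}=(-1)^{\mu_i}q^{\Lambda\mu_i-\binom{\mu_i+1}2}(q^{b+1})_{\mu_i}.$$

So, up to a factor independent of $b$ and $c$, the quantity (5.3) becomes

$$L(a,b,c;q^{-b-c-1}x)\prod_i\frac{(q)_{b+\mu_i}}{(q)_{a+b+\mu_i}}.$$

This is therefore symmetric in $b$ and $c$. Rescaling $x$ gives (1.4). ∎

## 6. SUMMARY

We have extended the multicomponent Morris integral to the elliptic integral (2.1), and proved the transformation (2.2) for any number of components of any sizes. The symmetry (1.4) follows as a limit. Its case $c=0$ is the dependence on $a$ and $b$ conjectured in [2,3] and proved in [7]. The normalization $L(0,0,0;x)$ cancels from (1.4), so for its value we rely on [4].

Rains's theorem for one component allows two interpolation functions in the integrand. We have treated only the ground state vector, and our results do not include the Macdonald polynomial insertions of [6]. The decomposition (4.5) provides vector-valued interpolation functions, and it remains an open problem to extend (2.2) to them.

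## References

[1] Z.N.C. Ha and F.D.M. Haldane, Phys. Rev. B **46** (1992) 9359.

[2] P.J. Forrester, *Normalization of the wavefunction for the Calogero-Sutherland model with internal degrees of freedom*, Int. J. Mod. Phys. B **9** (1995) 1243.

[3] T.H. Baker and P.J. Forrester, J. Combin. Theory Ser. A **81** (1998) 69.

[4] W. Baratta, Kyushu J. Math. **64** (2010) 323.

[5] G. Károlyi, Z.L. Nagy, F.V. Petrov and V. Volkov, Adv. Math. **277** (2015) 252.

[6] R.Z. Huang, W. Jiang and Y. Zhou, *An AFLT-type generalization of the q-Baker-Forrester ex-conjecture*, arXiv:2609.05836.

[7] Y. Zhou, *A proof of the multi-component q-Baker-Forrester conjecture*, arXiv:2503.18268.

[8] E.M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. **171** (2010) 169.

[9] E.M. Rains, *$BC_n$-symmetric abelian functions*, Duke Math. J. **135** (2006) 99.

[10] E.M. Rains, *Multivariate quadratic transformations and the interpolation kernel*, SIGMA **14** (2018) 019.

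[11] M. Jimbo, T. Miwa and M. Okado, Lett. Math. Phys. **14** (1987) 123; Commun. Math. Phys. **116** (1988) 507.

[12] P. Di Francesco, *Boundary qKZ equation and generalized Razumov-Stroganov sum rules for open IRF models*, arXiv:math-ph/0509011.

[13] F. Knop and S. Sahi, Int. Math. Res. Not. (1996) 473.

[14] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed. (Cambridge University Press, 2004).

[15] I.G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995).
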